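\documentclass[abstract=false]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{sub}{}[section]
\newtheorem{definition}[sub]{Definition}
\newtheorem{remark}[sub]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[sub]{Theorem}
\newtheorem{proposition}[sub]{Proposition}
\newtheorem{lemma}[sub]{Lemma}
\newtheorem{corollary}[sub]{Corollary}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mSet}{\mathbf{sSet}^+}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyl}{(\Delta^1)^\sharp}

\title{The universal coCartesian fibration\\ via relative nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
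\noindent\textbf{\textsf{Abstract.}}
We give a short proof of directed univalence and of the straightening/unstraightening correspondence for the universal coCartesian fibration. It uses only the basic properties of the coCartesian model structure, the relative nerve and the last vertex map.
\end{abstract}
\tableofcontents

\section*{Introduction}

Functors from a simplicial set \(A\) to the \(\infty\)-category of \(\infty\)-categories are usually specified by writing down coCartesian fibrations over \(A\). This is justified by Lurie's straightening theorem \cite{HTT}. Cisinski and Nguyen \cite{CN} formulate that theorem in terms of the simplicial set \(\Q\) whose \(n\)-simplices are the small coCartesian fibrations over \(\Delta^n\). They show that \(\Q\) is an \(\infty\)-category and that it is \emph{directed univalent}: \(\Fun(\Delta^1,\Q)\) is equivalent to the classifier of maps between coCartesian fibrations. They then deduce an equivalence
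\[
\Loc(\mSet_\kappa/A^\sharp)\simeq\Fun(A,\Q),
\]
whose left hand side is the localization of the category of \(\kappa\)-small marked simplicial sets over \(A\) at the coCartesian equivalences. We reprove these three statements (Theorems \ref{thm:qcat}, \ref{thm:dua} and \ref{thm:main}), for any uncountable regular cardinal \(\kappa\) and any \(\kappa\)-small simplicial set \(A\).

The known proofs need substantial preparation. The one in \cite{CN} uses two theorems of Nguyen \cite{Ng}, namely the invariance of the coCartesian model structure under categorical equivalences of the base, and a straightening theorem over nerves of categories. It also uses the theorem that localization of model categories commutes with diagram categories, and a criterion for a cocontinuous functor to be an equivalence \cite[Chapter 7]{Cis}. The proof of Hebestreit, Heuts and Ruit \cite{HHR} uses base change theorems for the model structure and the analysis of path categories by necklaces. It yields Lurie's Quillen equivalence, which we do not consider, and it relies on Lurie's rectification theorem to pass to functor \(\infty\)-categories. Sattler and W\"arn \cite{SW} give a model-independent argument; they assume straightening for left fibrations and prove descent along localizations. Gratzer, Weinberger and Buchholtz \cite{GWB} give a proof in simplicial type theory.

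None of these inputs is needed here. The relative nerve turns a strict diagram of coCartesian fibrations into a single coCartesian fibration, and we apply it three times. Over \([n]\), it fills inner horns in \(\Q\). Over \([1]\), it produces a span of trivial fibrations that proves directed univalence. Over the whole category \(\mSet_\kappa/A^\sharp\), it defines the comparison functor to \(\Fun(A,\Q)\). The main observation is that the inverse of this functor can be written down directly. A simplex of \(\Fun(A,\Q)\) is a fibration over \(\Delta^n\times A\), and we send it to its total space, regarded as an object over \(A\). This is a strict functor on the category of simplices, of which \(\Fun(A,\Q)\) is a localization. Explicit maps then identify the two composites with identities, and no mapping space or homotopy colimit has to be computed.

The tools are not new. The universe and the extension of equivalences go back to Voevodsky \cite{KL} and Shulman \cite{Sh}; for coCartesian fibrations see \cite[\S2--3]{CN} and compare \cite[Tag 029C]{Ker}. The relative nerve is due to Lurie \cite[\S3.2.5]{HTT}, and Heuts and Moerdijk \cite{HM} use it to straighten left fibrations over a category. Constructions of this kind provide the inverse map in directed univalence for left fibrations in the work of Weaver and Licata \cite{WL} and of Cavallo, Riehl and Sattler \cite{CRS}. That the last vertex map is a localization is a theorem of Joyal. Stevenson \cite{St} proves it and uses it to reduce straightening of left fibrations to the case of a category; this is the closest precedent for our last section. Our contribution is the way these tools are combined in the proofs of Theorems \ref{thm:qcat}, \ref{thm:dua} and \ref{thm:main}.

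For these theorems we assume elementary facts about quasi-categories and coCartesian edges, and the results of \cite[\S3.1]{HTT} recalled in Section \ref{sec:reminder}. These do not depend on straightening (see \cite[\S2.2]{HHR}). All the tools listed above are established in the text. Two further results on localizations are quoted at the very end, only to translate the main theorem into its other customary forms.

\section{Reminder on the coCartesian model structure}\label{sec:reminder}

\begin{sub}
We identify categories with their nerves. We write \(\mSet\) for the category of marked simplicial sets, and \(B^\flat\), \(B^\sharp\) for the minimal and the maximal marking of a simplicial set \(B\). An \emph{object over \(B\)} is an object of \(\mSet/B^\sharp\). Its pullback along a map \(K\to B\) is denoted by \(X_K\). A coCartesian fibration over \(B\) is always regarded as an object over \(B\) by marking its coCartesian edges, so that maps between such fibrations preserve coCartesian edges. We write \(\Map_B(X,Y)\) for the simplicial set whose \(n\)-simplices are the maps \((\Delta^n)^\sharp\times X\to Y\) over \(B\).
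\end{sub}

\begin{theorem}[Lurie {\cite[\S3.1.1--3.1.4]{HTT}}]\label{thm:model}
Let \(B\) be a simplicial set.
\begin{enumerate}
\item[(a)] There is a simplicial model structure on \(\mSet/B^\sharp\), with mapping spaces \(\Map_B\), whose cofibrations are the injections and whose fibrant objects are the coCartesian fibrations.
\item[(b)] A map between coCartesian fibrations over \(B\) is a weak equivalence if and only if it induces an equivalence of \(\infty\)-categories over each vertex of \(B\). We then call it an \emph{equivalence}.
\item[(c)] For any injection \(U\to V\) in \(\mSet\), a coCartesian fibration \(X\to B^\sharp\) has the right lifting property with respect to
\[
\{0\}\times V\cup\cyl\times U\longrightarrow\cyl\times V.
\]
\end{enumerate}
\end{theorem}

\begin{sub}\label{par:loc}
Weak equivalences are detected by mapping into fibrant objects, and fibrant objects are stable under pullback. Hence a weak equivalence over \(B\) remains one over \(B'\), for any map \(B\to B'\).

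The fibrant objects of \(\mSet\) itself are the \(\infty\)-categories with their equivalences marked, written \(C^\natural\). The space \(\Map(X,C^\natural)\) is the \(\infty\)-groupoid of functors that invert the marked edges of \(X\). Accordingly, a map \(X\to C^\natural\) is a weak equivalence if and only if it exhibits \(C\) as the localization of \(X\) at its marked edges \cite[3.1.3.3]{HTT}. We will use three consequences in the homotopy category \(\Ho(\mSet)\).
\begin{enumerate}
\item[(i)] For an \(\infty\)-category \(C\), the map \(C^\flat\to C^\natural\) is invertible.
\item[(ii)] For any \(X\), the map \(X^\flat\to X\) is an epimorphism. Indeed, \(\Map(X,C^\natural)\) is a union of components of \(\Map(X^\flat,C^\natural)\).
\item[(iii)] Let \(Y\) be an \(\infty\)-category with a marking closed under composition. Two maps \(X\to Y\) related by a natural transformation with marked components are equal in \(\Ho(\mSet)\). Indeed, the transformation is a map \(\cyl\times X\to Y\).
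\end{enumerate}
\end{sub}

\begin{sub}\label{par:size}
We fix an uncountable regular cardinal \(\kappa\). A simplicial set is \emph{small} if it has fewer than \(\kappa\) simplices. A map is \emph{small} if each simplex of its target has fewer than \(\kappa\) preimages. For a small simplicial set \(A\), let \(\M_A=\mSet_\kappa/A^\sharp\) be the category of small objects over \(A\). We tacitly replace it by an equivalent category with a set of objects.

There is a functor \(R\colon\M_A\to\M_A\) with fibrant values, together with a natural weak equivalence \(X\to RX\). This is the small object argument, and only the size needs a comment. The fibrant objects are characterized by lifting against countably many trivial cofibrations between finite objects, which include the inner horns, and against the trivial cofibrations \(K^\flat\to K^\sharp\) for Kan complexes \(K\) \cite[3.1.1.1, 3.1.1.6]{HTT}. Alternate \(\omega\) times between the small object argument for the first family and marking every edge in the image of a Kan complex. The result \(RX\) is small and lifts against the first family. Given \(K\to RX\), each edge of \(K\) defines an equivalence in \(K\times_ARX\). It is already an equivalence at a finite stage, so it gets marked.
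\end{sub}

\section{Extension and deformation properties}

\begin{sub}
We need two facts about coCartesian fibrations. The first is the equivalence extension property. The construction is the one of \cite{KL,CN}, but we verify fibrancy directly.
\end{sub}

\begin{proposition}\label{prop:ext}
Let \(K\subset L\) be simplicial sets, let \(Y\) be a coCartesian fibration over \(L\), and let \(w\colon X\to Y_K\) be an equivalence of coCartesian fibrations over \(K\). Then there is an equivalence \(\bar X\to Y\) of coCartesian fibrations over \(L\) whose restriction to \(K\) is \(w\). If \(X\to K\) and \(Y\to L\) are small, so is \(\bar X\to L\).
\end{proposition}

\begin{proof}
Let \(i_*\) be right adjoint to restriction to \(K\), and put \(\bar X=Y\times_{i_*Y_K}i_*X\). Thus a map \(V\to\bar X\) over \(L\) is a pair
\[
(y\colon V\to Y,\ x\colon V_K\to X)\qquad\text{with}\qquad wx=y_K .
\]
The projection \(\bar X\to Y\) is \(w\) over \(K\), and it is an isomorphism over each vertex outside \(K\). The claim about size holds because \(V_K\) is finite when \(V\) is a simplex. By Theorem \ref{thm:model}(b), it remains to show that \(\bar X\) is fibrant.

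Let \(U\to V\) be a trivial cofibration over \(L\), and let \((y,x)\) be a map \(U\to\bar X\). Consider the following Kan complexes of extensions over the base:
\[
Z_Y\ \text{ of \(y\) to \(V\)},\qquad Z_X\ \text{ of \(x\) to \(V_K\)},\qquad Z\ \text{ of \(y_K\) to \(V_K\)}.
\]
We need a vertex of \(Z_Y\times_ZZ_X\). The space \(Z_Y\) is nonempty since \(Y\) is fibrant. The map \(Z_Y\to Z\) is a Kan fibration since \(U\sqcup_{U_K}V_K\to V\) is injective. Its image is therefore a nonempty union of components. The map \(Z_X\to Z\) is a homotopy equivalence since \(w\) is a weak equivalence between fibrant objects. So the two images have a vertex in common.
\end{proof}

\begin{sub}
The second fact says that a total space deforms onto its last fiber. For an object \(W\) over \(K\times A\) and a vertex \(i\) of \(K\), we write \(W_i\) for the part of \(W\) over \(\{i\}\times A\).
\end{sub}

\begin{lemma}\label{lem:last}
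Let \(K\) be either \(\Delta^n\) or a horn \(\Lambda^n_k\) with \(k>0\), and let \(W\) be a coCartesian fibration over \(K\times A\). Then \(W_n\to W\) is a weak equivalence over \(A\).
\end{lemma}

\begin{proof}
Suppose that \(h\colon\Delta^1\times K\to K\) starts at the identity, is stationary on a subobject \(K'\), and ends in \(K'\). By Theorem \ref{thm:model}(c), the map \(h\times A\) lifts to a homotopy \(\cyl\times W\to W\) that starts at the identity and is stationary on \(W_{K'\times A}\). This is a deformation retraction over \(A\). Hence \(W_{K'\times A}\to W\) is a weak equivalence over \(A\).

Now consider the homotopy given by
\[
h(0,i)=i,\qquad h(1,i)=\max(i,k).
\]
It deforms \(\Delta^n\) onto \(\Delta^{\{k,\dots,n\}}\). Taking \(k=n\) settles the case of a simplex. A set \(V\) of vertices spans a simplex of \(\Lambda^n_k\) if and only if \(V\cup\{k\}\ne[n]\), and \(h\) maps \(\Delta^1\times\Delta^V\) into \(\Delta^{V\cup\{k\}}\). So for \(k>0\) the same homotopy deforms \(\Lambda^n_k\) onto \(\Delta^{\{k,\dots,n\}}\), and we conclude by the case of a simplex.
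\end{proof}

\section{The relative nerve}

\begin{definition}
Let \(I\) be a category and \(F\colon I\to\mSet/A^\sharp\) a functor. The \emph{relative nerve} \(N_F\) is the following object over \(I\times A\). An \(m\)-simplex is a chain \(i_0\to\dots\to i_m\) in \(I\), together with simplices
\[
x_j\colon\Delta^j\to F(i_j)\qquad(0\le j\le m)
\]
such that \(x_j|_{\Delta^{j-1}}\) is the image of \(x_{j-1}\). Here and below, \(\Delta^j\subset\Delta^m\) denotes the face spanned by \(0,\dots,j\). An operator \(\alpha\colon[l]\to[m]\) acts by \((\alpha^*x)_j=x_{\alpha(j)}\circ\alpha|_{[j]}\). The image of \(x\) in \(A\) is that of \(x_m\). An edge \((x_0,x_1)\) is marked if \(x_1\) is marked.
\end{definition}

\begin{sub}\label{par:eps}
The construction is functorial in \(F\) and commutes with pullback along functors \(I'\to I\). In particular \((N_F)_i=F(i)\). If each \(F(i)\to A\) is small, so is \(N_F\to I\times A\). When \(I=[n]\), sending \(x\) to the image of its last component in \(F(n)\) defines a map
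\[
\varepsilon\colon N_F\to F(n)
\]
over \(A\). Its restriction to \((N_F)_i\) is the map \(F(i)\to F(n)\).
\end{sub}

\begin{proposition}\label{prop:nerve}
If each \(F(i)\) is a coCartesian fibration over \(A\), then \(N_F\) is a coCartesian fibration over \(I\times A\).
\end{proposition}

\begin{proof}
Consider a horn \(\Lambda^m_k\to N_F\) with \(0\le k<m\), lying over an \(m\)-simplex of \(I\times A\). After pulling back, we may assume that this simplex projects to the identity of \(I=[m]\). The horn contains \(\Delta^{m-1}\), so it prescribes \(x_0,\dots,x_{m-1}\). Composing it with \(\varepsilon\) gives a horn in \(F(m)\). Any filler \(x_m\) of the latter over \(A\) defines a filler \((x_0,\dots,x_m)\) of the original horn. Indeed, a face containing the vertex \(m\) is determined by its intersection with \(\Delta^{m-1}\) and its image under \(\varepsilon\).

Such an \(x_m\) exists if \(k>0\). It exists if \(k=0\), \(m\geq2\) and the first edge of the horn is marked. It can be chosen marked if \(m=1\). Thus \(N_F\to I\times A\) is an inner fibration, marked edges are coCartesian, and every edge of the base has a marked lift with any prescribed source.

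It remains to see that every coCartesian edge \(e\) is marked. Let \(e\) lie over \(i_0\to i_1\), and choose a marked edge \(e'\) with the same source and the same image in \(I\times A\). By uniqueness of coCartesian lifts, some triangle exhibits \(e\) as \(u\circ e'\), with \(u\) an equivalence in a fiber. The last component of this triangle exhibits \(e_1\) as \(u\circ e_1'\) in \(F(i_1)\). Both factors are coCartesian over \(A\), so \(e_1\) is marked.
\end{proof}

\section{The universal coCartesian fibration}

\begin{sub}\label{par:universe}
Let \(\Q_n\) be the set of isomorphism classes of small coCartesian fibrations over \(\Delta^n\), equipped with a well-ordering of the set of preimages of each simplex. These structures have no nontrivial automorphisms, so the \(\Q_n\) form a simplicial set \(\Q\) carrying a tautological small map \(\Q_\bullet\to\Q\), as in \cite[\S2.1]{KL}. The pullback of this map to any simplex is a coCartesian fibration. Its locally coCartesian edges are coCartesian in each such pullback \cite[2.4.2.8]{HTT}, so it is itself a coCartesian fibration.

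For \(f\colon B\to\Q\), we write \(E(f)\) for the pullback of \(\Q_\bullet\). Choosing the missing well-orderings gives the following property.
\begin{enumerate}
\item[(U)] Let \(K\subset L\), and let \(X\to L\) be a small coCartesian fibration. Any map \(f\colon K\to\Q\) with an isomorphism \(E(f)\cong X_K\) extends to a map \(\bar f\colon L\to\Q\) with an isomorphism \(E(\bar f)\cong X\).
\end{enumerate}
We use nothing else about the small coCartesian fibration \(\Q_\bullet\to\Q\). In particular, what follows applies to the model in \cite[\S3]{CN}.
\end{sub}

\begin{corollary}[univalence]\label{cor:ua}
Let \(K\subset L\), let \(f\colon K\to\Q\), and let \(Y\to L\) be a small coCartesian fibration. For any equivalence \(w\colon E(f)\to Y_K\), there are an extension \(\bar f\colon L\to\Q\) of \(f\) and an equivalence \(E(\bar f)\to Y\) extending \(w\).
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:ext} with (U).
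\end{proof}

\begin{corollary}\label{cor:J}
Let \(J\) be the contractible groupoid with objects \(0\) and \(1\), and let \(f,g\colon B\to\Q\). If there is an equivalence \(w\colon E(f)\to E(g)\), then \(f\) and \(g\) are the two ends of a map \(J\times B\to\Q\).
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:ua} to \(\{0,1\}\times B\subset J\times B\), the map \((f,g)\), the fibration \(J^\sharp\times E(g)\) and the equivalence \(w\sqcup\id\).
\end{proof}

\begin{theorem}\label{thm:qcat}
The simplicial set \(\Q\) is an \(\infty\)-category.
\end{theorem}

\begin{proof}
Let \(f\colon\Lambda^n_k\to\Q\) with \(0<k<n\), and put \(X=E(f)\). Let \(X_{\le i}\) be the part of \(X\) over \(\Lambda^n_k\cap\Delta^i\). This intersection is \(\Delta^i\) for \(i<n\), and it is \(\Lambda^n_k\) for \(i=n\). By Lemma \ref{lem:last}, each \(X_i\to X_{\le i}\) is therefore a weak equivalence in \(\mSet\).

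Define \(F\colon[n]\to\mSet\) by \(F(i)=R(X_{\le i})\). If a simplex \(x\) of \(X\) lies over \(i_0\le\dots\le i_m\), then \(x|_{\Delta^j}\) lies in \(X_{\le i_j}\). Thus \(x\mapsto(x|_{\Delta^j})_j\) defines a map
\[
X\longrightarrow(N_F)_{\Lambda^n_k}
\]
of coCartesian fibrations over \(\Lambda^n_k\). Over the vertex \(i\) it is the composite \(X_i\to X_{\le i}\to R(X_{\le i})\), so it is an equivalence. By Corollary \ref{cor:ua}, \(f\) extends to \(\Delta^n\).
\end{proof}

\section{Directed univalence}

\begin{sub}\label{par:transport}
The \emph{universal morphism classifier} is the simplicial set \(H\) over \(\Q\times\Q\) such that a map \(B\to H\) consists of two maps \(f_0,f_1\colon B\to\Q\) and a map \(E(f_0)\to E(f_1)\) over \(B\). In \cite[\S4]{CN} it is written \(\underline{\mathrm{Hom}}_{\Q\times\Q}(\Q^0_\bullet,\Q^1_\bullet)\).

Let \(W\) be a coCartesian fibration over \(\Delta^1\times B\). By Theorem \ref{thm:model}(c), the inclusion of \(W_0\) extends to a map \(h\colon\cyl\times W_0\to W\) over \(\Delta^1\times B\). Its end \(h_1\colon W_0\to W_1\) is the coCartesian transport. Take \(B=\Fun(\Delta^1,\Q)\), and let \(W\) be classified by evaluation. Then any choice of \(h\) defines a map
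\[
c\colon\Fun(\Delta^1,\Q)\longrightarrow H
\]
over \(\Q\times\Q\). This is the comparison map of \cite[\S5]{CN}.
\end{sub}

\begin{sub}
Define a simplicial set \(P\) as follows. A map \(B\to P\) consists of a map \(f\colon\Delta^1\times B\to\Q\) and a retraction \(r\colon E(f)\to E(f)_1\) of the inclusion, in the category of objects over \(B\). There is a span over \(\Q\times\Q\)
\[
\Fun(\Delta^1,\Q)\xleftarrow{\ p\ }P\xrightarrow{\ q\ }H,
\]
where \(p\) forgets \(r\), and \(q\) retains the restriction of \(r\) to \(E(f)_0\).
\end{sub}

\begin{proposition}\label{prop:span}
The maps \(p\) and \(q\) are trivial fibrations.
\end{proposition}

\begin{proof}
We solve lifting problems against an inclusion \(K\subset L\).

For \(p\), we are given a coCartesian fibration \(W\) over \(\Delta^1\times L\), and a retraction \(r\) of \(W'=W_{\Delta^1\times K}\) onto \(W'_1\). By Lemma \ref{lem:last}, the maps \(W'_1\to W'\) and \(W_1\to W\) are trivial cofibrations over \(L\). So is \(W_1\to W_1\cup W'\), being a pushout of the former. By two-out-of-three, \(W_1\cup W'\to W\) is a trivial cofibration. Since \(W_1\) is fibrant over \(L\), the map \(\id\cup r\colon W_1\cup W'\to W_1\) extends to \(W\), as required.

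For \(q\), we are given maps \(f_0,f_1\colon L\to\Q\) and \(u\colon E(f_0)\to E(f_1)\), together with a lift \((f,r)\) over \(K\). Regard \(u\) as a diagram indexed by \([1]\), with relative nerve \(N_u\) over \(\Delta^1\times L\). By definition of \(N_u\), a map \(Z\to N_u\) over \(\Delta^1\times L\) is a pair of maps over \(L\)
\[
a\colon Z_0\to E(f_0),\qquad b\colon Z\to E(f_1)\qquad\text{with}\qquad b|_{Z_0}=ua.
\]
Here \(b\) is the composite with \(\varepsilon\). Thus \(r\) amounts to a map \(E(f)\to(N_u)_{\Delta^1\times K}\) that is the identity over \(\partial\Delta^1\times K\).

Put \(K'=\Delta^1\times K\cup\partial\Delta^1\times L\), and let \(f'\colon K'\to\Q\) be glued from \(f\), \(f_0\) and \(f_1\). Extending the above map by the identity over \(\partial\Delta^1\times L\), we obtain \(w\colon E(f')\to(N_u)_{K'}\). It is an isomorphism over every vertex, hence an equivalence. Corollary \ref{cor:ua} extends \(f'\) to a map \(\bar f\colon\Delta^1\times L\to\Q\), and \(w\) to a map \(\bar w\colon E(\bar f)\to N_u\). The pair \((\bar f,\varepsilon\bar w)\) is the required lift.
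\end{proof}

\begin{theorem}[directed univalence]\label{thm:dua}
The map \(H\to\Q\times\Q\) is an isofibration of \(\infty\)-categories, and \(c\colon\Fun(\Delta^1,\Q)\to H\) is an equivalence over \(\Q\times\Q\).
\end{theorem}

\begin{proof}
The composite \(P\to\Fun(\Delta^1,\Q)\to\Q\times\Q\) is an isofibration by Theorem \ref{thm:qcat} and Proposition \ref{prop:span}. A section of \(q\) makes \(H\) a retract of \(P\) over \(\Q\times\Q\), which proves the first claim.

Let \(B\), \(W\) and \(h\) be as in the definition of \(c\). By Theorem \ref{thm:model}(c), there is a homotopy \(\cyl\times W\to W\) over the map \((t,i,b)\mapsto(\max(t,i),b)\) that starts at the identity, equals \(h\) on \(W_0\), and is stationary on \(W_1\). Its end is a retraction \(W\to W_1\) extending \(h_1\). This is a section \(s\) of \(p\) with \(qs=c\). Both \(s\) and \(q\) are equivalences, hence so is \(c\).
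\end{proof}

\begin{remark}
Applying \(\Fun(A,-)\) and taking fibers identifies the mapping space \(\Fun(A,\Q)(f,g)\) with \(\Map_A(E(f),E(g))\).

One also recovers the characterization of directed univalent fibrations in \cite[\S7]{CN}. For a functor of \(\infty\)-categories \(f\colon B\to\Q\), the comparison map of \(E(f)\) is the composite
\[
\Fun(\Delta^1,B)\longrightarrow B^2\times_{\Q^2}\Fun(\Delta^1,\Q)\longrightarrow B^2\times_{\Q^2}H.
\]
The second map is an equivalence by the theorem. The first is a map of bifibrations over \(B^2\), so it is an equivalence exactly when it is one on fibers \cite[\S2.4.7]{HTT}. Hence the composite is an equivalence if and only if \(f\) is fully faithful.
\end{remark}

\section{Straightening/unstraightening}

\begin{sub}\label{par:lambda}
For a simplicial set \(S\), let \(\Delta/S\) be its category of simplices. We write \(D(S)\) for this category, marked by those arrows whose underlying map \([k]\to[k']\) sends \(k\) to \(k'\).

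Consider a chain \(\sigma_0\to\dots\to\sigma_m\) of simplices \(\sigma_j\colon\Delta^{k_j}\to S\). Let \(\ell_j\colon[j]\to[k_j]\) send \(t\) to the image of \(k_t\in[k_t]\). Then
\begin{equation}\label{eq:ell}
\sigma_j\ell_j=(\sigma_m\ell_m)|_{\Delta^j}.
\end{equation}
Sending the chain to \(\sigma_m\ell_m\) defines the \emph{last vertex map} \(\lambda\colon D(S)\to S^\flat\), which is natural in \(S\). If \(S\) is a category, \(\lambda\) is the functor sending \(\sigma\colon[k]\to S\) to \(\sigma(k)\).
\end{sub}

\begin{lemma}[Joyal; see {\cite[Theorem 1.3]{St}}]\label{lem:joyal}
The map \(\lambda\colon D(S)\to S^\flat\) is a weak equivalence in \(\mSet\).
\end{lemma}

\begin{proof}
The set of \(m\)-simplices of \(D(S)\) is the disjoint union of the sets \(S_{k_m}\) over all chains \([k_0]\to\dots\to[k_m]\), and the marked edges have a similar description. So \(D\) preserves colimits and injections, as does \((-)^\flat\). By induction over skeleta and the gluing lemma, we may assume that \(S=\Delta^n\).

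In this case \(\lambda\) has a section \(s\), sending \(i\) to the inclusion \([i]\subset[n]\). For \(\sigma\colon[k]\to[n]\), the corestriction \([k]\to[\sigma(k)]\) is a marked arrow \(\sigma\to s\lambda(\sigma)\), natural in \(\sigma\). By \ref{par:loc}(iii), \(s\) is inverse to \(\lambda\) in \(\Ho(\mSet)\).
\end{proof}

\begin{sub}\label{par:gamma}
Fix a small simplicial set \(A\). Write \(\M=\M_A\), and let \(\M^+\) be this category marked by its weak equivalences. Put \(S=\Fun(A,\Q)\), which is an \(\infty\)-category by Theorem \ref{thm:qcat}. Let \(W\) be the coCartesian fibration over \(S\times A\) classified by evaluation.

The relative nerve of the fibrant replacement functor \(R\colon\M\to\M\) is a small coCartesian fibration over \(\M\times A\). By (U), there is a functor
\[
\gamma_A=\gamma\colon\M\longrightarrow S\qquad\text{with}\qquad\gamma^*W\cong N_R.
\]
In the other direction, we have a functor
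\[
\rho\colon\Delta/S\longrightarrow\M,\qquad(\sigma\colon\Delta^k\to S)\longmapsto W_\sigma=\Delta^k\times_SW,
\]
where the coCartesian fibration \(W_\sigma\) over \(\Delta^k\times A\) is regarded as an object over \(A\).
\end{sub}

\begin{lemma}
These functors define maps \(\gamma\colon\M^+\to S^\natural\) and \(\rho\colon D(S)\to\M^+\).
\end{lemma}

\begin{proof}
Let \(u\colon X\to Y\) be a weak equivalence. The edge \(\gamma(u)\) classifies \(N_{Ru}\), and \(\varepsilon\) gives an equivalence \(N_{Ru}\to\cyl\times RY\) over \(\Delta^1\times A\). The target is classified by the identity of \(\gamma(Y)\). By Corollary \ref{cor:J}, \(\gamma(u)\) is isomorphic to this identity in \(\Fun(\Delta^1,S)\), so it is invertible.

A marked arrow \(\sigma\to\sigma'\) identifies the last fibers of \(W_\sigma\) and \(W_{\sigma'}\). Hence \(W_\sigma\to W_{\sigma'}\) is a weak equivalence, by Lemma \ref{lem:last} and two-out-of-three.
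\end{proof}

\begin{proposition}\label{prop:triangles}
Let \(\lambda_\M\) and \(\lambda_S\) be the last vertex maps, followed by \(\M^\flat\to\M^+\) and \(S^\flat\to S^\natural\) respectively. Both triangles of the following diagram commute in \(\Ho(\mSet)\).
\[
\begin{tikzcd}[row sep=large,column sep=large]
D(\M)\rar{D(\gamma)}\dar[swap]{\lambda_\M} & D(S)\dar{\lambda_S}\dlar[swap]{\rho}\\
\M^+\rar[swap]{\gamma} & S^\natural
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
For the upper triangle, let \(\sigma\colon[k]\to\M\). We have \(\rho(\gamma\sigma)\cong N_{R\sigma}\), and there are maps over \(A\)
\[
N_{R\sigma}\xrightarrow{\ \varepsilon\ }R\sigma(k)\longleftarrow\sigma(k)=\lambda_\M(\sigma),
\]
natural in \(\sigma\in\Delta/\M\). The map \(\varepsilon\) is a retraction onto the last fiber, so it is a weak equivalence by Lemma \ref{lem:last}. The other map is a weak equivalence too, and we conclude by \ref{par:loc}(iii).

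For the lower triangle, observe that \(\lambda_S\) and \(\gamma\rho\) classify the coCartesian fibrations \(\lambda^*W\) and \(N_{R\rho}\) over \((\Delta/S)\times A\). By Corollary \ref{cor:J} and \ref{par:loc}(iii), it suffices to give an equivalence between them.

An \(m\)-simplex of \(\lambda^*W\) is a chain \(\sigma_0\to\dots\to\sigma_m\), together with a simplex \(x\colon\Delta^m\to W\) over \(\sigma_m\ell_m\). By \eqref{eq:ell}, the pair
\[
x_j=(\ell_j,\,x|_{\Delta^j})
\]
is a \(j\)-simplex of \(\Delta^{k_j}\times_SW=\rho(\sigma_j)\). The \(x_j\) form a simplex of \(N_\rho\). This assignment commutes with simplicial operators and preserves marked edges, so we obtain a map
\[
\lambda^*W\longrightarrow N_\rho\longrightarrow N_{R\rho}.
\]
Over \(\{\sigma\}\times A\), for a \(k\)-simplex \(\sigma\), it is the composite \((W_\sigma)_k\to W_\sigma\to RW_\sigma\). By Lemma \ref{lem:last}, this is a weak equivalence between coCartesian fibrations over \(A\), hence an equivalence over each vertex of \(A\). So \(\lambda^*W\to N_{R\rho}\) is an equivalence, by Theorem \ref{thm:model}(b).
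\end{proof}

\begin{theorem}[straightening/unstraightening]\label{thm:main}
For every small simplicial set \(A\), the functor \(\gamma_A\) induces an equivalence of \(\infty\)-categories
\[
\Loc(\mSet_\kappa/A^\sharp)\xrightarrow{\ \simeq\ }\Fun(A,\Q).
\]
Its inverse sends \(f\colon A\to\Q\) to the coCartesian fibration \(E(f)\).
\end{theorem}

\begin{proof}
By \ref{par:loc}, we must show that \(\gamma\colon\M^+\to S^\natural\) is invertible in \(\Ho(\mSet)\). By Lemma \ref{lem:joyal} and \ref{par:loc}(i) and (ii), the map \(\lambda_S\) is invertible and \(\lambda_\M\) is an epimorphism. Put \(\delta=\rho\lambda_S^{-1}\). Proposition \ref{prop:triangles} and the naturality of \(\lambda\) give
\[
\gamma\delta=\id,\qquad
\delta\gamma\lambda_\M=\delta\lambda_SD(\gamma)=\rho D(\gamma)=\lambda_\M .
\]
Hence \(\delta\gamma=\id\) as well. Finally, \(\rho\) sends a vertex \(f\) of \(S\) to \(E(f)\).
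\end{proof}

\begin{remark}
Our \(\gamma_A\) agrees with the functor of \cite[\S8]{CN} up to natural equivalence. For a coCartesian fibration \(Z\) over \(\M\times A\) and \(X\in\M\), let \(\Gamma_Z(X)\) be the object over \(A\) such that maps \(V\to\Gamma_Z(X)\) correspond to maps \((\M_{X/})^\sharp\times V\to Z\) over \(\M\times A\). By its construction, the functor of \cite{CN} classifies the fibration \(Z\), unique up to equivalence, for which \(\Gamma_Z\) is weakly equivalent to the identity diagram.

The fibration \(Z=N_R\) has this property. Pushing a simplex of \(RX\) forward along the arrows out of \(X\) defines a map \((\M_{X/})^\sharp\times RX\to N_R\), hence a natural map \(RX\to\Gamma_Z(X)\). The latter is a section of evaluation at the initial object \(\id_X\), which is a trivial fibration.
\end{remark}

\begin{sub}\label{par:translate}
We end by translating Theorem \ref{thm:main} into its other customary forms. For this purpose only, we quote two general results.
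\begin{enumerate}
\item[(1)] If a category enriched in Kan complexes has cotensors by finite simplicial sets, then its homotopy coherent nerve is the localization of its underlying category at the homotopy equivalences (a case of the dual of \cite[1.3.4.7]{HA}).
\item[(2)] For an object \(a\) of a category of fibrant objects \(\C\), the functor \(\Loc(\C/a)\to\Loc(\C)_{/a}\) is an equivalence \cite[7.6.13]{Cis}.
\end{enumerate}
Let \(\C_A\subset\M_A\) be the simplicial category of coCartesian fibrations. Fibrant replacement gives \(\Loc(\C_A)\simeq\Loc(\M_A)\). So by (1), the homotopy coherent nerve of \(\C_A\) is equivalent to \(\Fun(A,\Q)\). For \(A=\Delta^0\), this identifies \(\Q\) with Lurie's \(\infty\)-category of small \(\infty\)-categories.

Now let \(A\) be a small \(\infty\)-category, and let \(\mathcal A\) be the corresponding object of \(\Q\). Let \(\mathcal I_A\) be the category of small isofibrations over \(A\). By (2) and the mapping path factorization, we have \(\Loc(\mathcal I_A)\simeq\Q_{/\mathcal A}\). As in \cite[\S8]{CN}, let \(\mathrm{coCart}(\mathcal A)\subset\Q_{/\mathcal A}\) be the subcategory corresponding to the coCartesian fibrations and the functors that preserve coCartesian edges.
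\end{sub}

\begin{corollary}
There is a canonical equivalence \(\mathrm{coCart}(\mathcal A)\simeq\Fun(A,\Q)\).
\end{corollary}

\begin{proof}
Enrich \(\mathcal I_A\) by the maximal Kan complexes in the \(\infty\)-categories of functors over \(A\). Then \(\mathcal I_A\) and \(\C_A\) are the categories of small fibrant objects in the simplicial model categories \(\mSet/A^\natural\) (with the slice model structure) and \(\mSet/A^\sharp\). So \ref{par:translate}(1) applies to both. The mapping spaces of \(\C_A\) consist of those components of the mapping spaces of \(\mathcal I_A\) whose vertices preserve coCartesian edges. Hence \(\Loc(\C_A)\to\Loc(\mathcal I_A)\) is an equivalence onto \(\mathrm{coCart}(\mathcal A)\). Theorem \ref{thm:main} identifies its source with \(\Fun(A,\Q)\).
\end{proof}

\end{document}
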